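\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbf W}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\HS}{L_{\mathrm{HS}}}
\newcommand{\sd}{\sqrt{\Delta}}
\allowdisplaybreaks

\title[Minimal errors and error laws for SPDEs]{Minimal errors and limiting error laws for time discretisations of SPDEs with an arbitrary semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Strong approximation, lower bounds, asymptotic error distribution, stable convergence, exponential Euler scheme, SPDE, $C_0$-semigroups}

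\begin{document}

\begin{abstract}
We determine how well the mild solution of a semilinear SPDE with multiplicative noise can be approximated from samples of the Wiener process on a grid of mesh $\Delta$. The semigroup is arbitrary and no spatial regularity is required. Up to constants and terms of order $o(\sd)$, the minimal error is the sum of two explicit quantities. One comes from the Lie brackets of the noise, as in the theorem of Clark and Cameron. The other measures the oscillation of the noise coefficient along the free flow. We also extend the Kurtz--Protter limit theorem for the error of the Euler scheme to this setting, with a necessary and sufficient condition for the underlying expansion. This yields the exact constant in the minimal error. Finally, we remove the logarithmic factor from the known pathwise uniform rates of order at most $1/2$ for implicit schemes. The proofs rest on the semigroup adjustment that Benth, Schroers and Veraart introduced for volatility estimation.
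\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A numerical method sees the noise of a stochastic system only through samples, and this limits its accuracy. We study this limit for the mild solution of the stochastic partial differential equation (SPDE)
\begin{equation}\label{SPDE}
dX_t=(\mathcal AX_t+F(X_t))\,dt+G(X_t)\,dW_t,\qquad t\in[0,T],
\end{equation}
in a Hilbert space $H$. Here $\mathcal A$ generates a strongly continuous semigroup $S$ and $W$ is a cylindrical Wiener process. The framework contains stochastic heat, Schr\"odinger, Maxwell and transport equations \cite{DZ}. Suppose that we know $X_0$ and
$$W_{t_1},\dots,W_{t_n},\qquad t_k:=k\Delta,\quad \Delta:=T/n .$$
We ask two questions. What is the smallest mean square error that any method can achieve? And what is the limiting law of the normalised error of the methods used in practice?

In finite dimensions the answers are classical. Clark and Cameron \cite{CC} showed that the order $\sd$ cannot be improved when the noise is not commutative; see \cite{MG} for exact constants. Kurtz and Protter \cite{KP} and Jacod and Protter \cite{JP} showed that the Euler error, divided by $\sd$, converges to the solution of a linear equation driven by new Brownian motions.

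Our answer to the first question is that, for every semigroup, the minimal error satisfies
$$\varepsilon_n\asymp\omega_n+\kappa\sd\qquad\text{up to }o(\sd).$$
The constant $\kappa$ vanishes exactly when the noise is commutative along the solution. The term $\omega_n$ is the oscillation of $r\mapsto S(\Delta-r)G(S(r)x)$ over one time step, evaluated along the solution. For the second question, we show that the error $e^n$ of any stable and consistent Euler-type scheme satisfies
$$\text{size of }(e^n-\sd\,V^n)\asymp\text{size of }D^n\qquad\text{up to }o(\sd).$$
Here $V^n$ always converges stably in law to a process of Kurtz--Protter type, and $D^n$ is an explicit defect. For the exponential Euler scheme the defect is negligible whenever $S$ is analytic. For general $S$, half a power of $\mathcal A$ in spatial regularity suffices.

The classical proofs start from the fact that $X_s-X_{t_k}$ is of order $\sd$ within a time step. For a mild solution this can fail by an arbitrarily large margin. Benth, Schroers and Veraart \cite{BSV} met the same obstacle in volatility estimation and overcame it with the \emph{semigroup-adjusted increments}
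\begin{equation}\label{adjusted}
X_s-S(s-t_k)X_{t_k}.
\end{equation}
These have the classical size for every semigroup. Their limit theory reduces to that of finite-dimensional semimartingales, once one projects onto a basis in the domain of a generator and bounds the tails uniformly. We use both steps. We expand the coefficients around the free flow $S(s-t_k)X_{t_k}$, so that all the roughness of the solution is confined to a term that is conditionally Gaussian in each step. This term is orthogonal to the L\'evy areas, which gives lower bounds without any regularity.

Upper bounds for time discretisations of \eqref{SPDE} are well developed. For equations without smoothing we mention Anton and Cohen \cite{AC}, Cohen, Cui, Hong and Sun \cite{CCHS}, and the general theory of Klioba and Veraar \cite{KV}, recently extended to superlinear coefficients by Klioba \cite{Kl}. The pathwise uniform rates in \cite{KV} contain a logarithmic factor, which is removed there for the exponential scheme only. Lower bounds are known for heat equations, by Davie and Gaines \cite{DG} and M\"uller-Gronbach and Ritter \cite{MR}.

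Limiting error laws for SPDEs are recent. Hong, Jin, Wang and Yang \cite{HJWY} treat parabolic equations with additive noise, and Jin, Kamrani and Wang \cite{JKW} treat fractional noise. The work closest to ours is that of Hong, Jin and Wang \cite{HJW}. They obtain a limit equation of the same form as ours for parabolic equations with multiplicative noise and spatially regular data. Cui, Jin, Liu and Sheng \cite{CJLS} study wave equations, whose special structure gives an error of order one. To our knowledge, neither of our two questions has been answered for a general semigroup.

Section \ref{sec:example} presents an example in which everything is explicit. Section \ref{sec:minimal} determines the minimal error, and Section \ref{sec:limit} contains the limit theorems. Section \ref{sec:outline} outlines the proofs and Section \ref{sec:conclusion} concludes. Complete proofs are given in the appendices.

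\subsection{Considerations on information}
We allow a method to use all coordinates of $W$ at the grid points and to evaluate $S$, $F$ and $G$ exactly. Our lower bounds therefore apply to every fully discrete method based on these increments, whatever its cost. They do not apply to methods that simulate further functionals of $W$, such as L\'evy areas or the stochastic convolutions used in \cite{JK}.

\subsection*{Preliminaries and notation}
The spaces $H$ and $U$ are real and separable, $(u_i)$ is an orthonormal basis of $U$, and $W^i:=Wu_i$. The filtered space $(\Omega,\cF,(\cF_t),\mathbb P)$ satisfies the usual conditions. We write $\HS(U,H)$ for the Hilbert--Schmidt operators. For $\psi=(a,b)\in H\times\HS(U,H)$ we put
$$\psi\,d\W_s:=a\,ds+b\,dW_s,\qquad \psi\,\Delta_k\W:=a\Delta+b\,\Delta_kW,\qquad\Delta_kW:=W_{t_{k+1}}-W_{t_k}.$$
Operators on $H$ act on $\psi$ componentwise, and $\Phi:=(F,G)$. The last grid point not exceeding $s$ is $\eta=\eta(s)$.

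The norm of $L^p(\Omega)$ is $\|\cdot\|_p$. For a random sequence $y=(y_k)_{k\le n}$, or a process restricted to the grid, let
$$|y|_p:=\max_k\|y_k\|_p,\qquad |y|_p^*:=\big\|\max_k\|y_k\|\big\|_p .$$
Constants $C$, including those implicit in $\asymp$, do not depend on $n$. For every $C_0$-semigroup, $p>2$ and predictable $\psi$, the factorisation method \cite{DKZ} (see also \cite[Section 4]{NV}) gives a continuous version of the convolution with
\begin{equation}\label{fact}
\E\sup_{t'\le t}\Big\|\int_0^{t'}S(t'-s)\psi_s\,d\W_s\Big\|^p\le C\int_0^t\|\psi_s\|_p^p\,ds,\qquad t\le T.
\end{equation}
Random elements $Y^n$ converge \emph{stably} to $Y$, defined on an extension of $\Omega$, if $\E[\zeta f(Y^n)]\to\E[\zeta f(Y)]$ for all bounded $\cF$-measurable $\zeta$ and bounded continuous $f$.

\section{A motivating example: a Schr\"odinger equation in a random potential}\label{sec:example}

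On $H=L^2(\mathbb T;\mathbb C)$, with normalised Lebesgue measure, consider
\begin{equation}\label{Schr}
dX=\big(\mathrm i\,\partial_y^2X-\tfrac12X\big)dt-\mathrm i\cos(y)X\,dW^1-\mathrm i\sin(y)X\,dW^2,
\end{equation}
with $\mathcal A=\mathrm i\,\partial_y^2$ and deterministic $X_0=\sum_mx_me^{\mathrm imy}$. Put
$$\vartheta_n^2:=\sum_{m\in\mathbb Z}|x_m|^2\min\{1,\Delta^2(1+m^2)\}.$$
Our results give the following, as we verify in Appendix \ref{app:rest}.
\begin{itemize}
\item[(a)] The minimal error is comparable to $\vartheta_n$, up to $o(\sd)$. If $|x_m|\asymp(1+|m|)^{-s-1/2}$ with $0<s<1/2$, the best possible order is exactly $s$, and the exponential Euler scheme attains it.
\item[(b)] If $X_0\in H^{1/2}(\mathbb T)$, the error $e^n_n$ of this scheme at time $T$, divided by $\sd$, converges stably in $H$, and $\E\|e^n_n\|^2/\Delta\to\frac12T\|X_0\|^2$.
\end{itemize}
The general estimates of \cite{KV} need $X_0\in H^1(\mathbb T)$ for the order $1/2$. The gain arises because only the commutator of the free flow with the noise matters, as it does for deterministic splitting methods \cite{JL}.

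\section{The minimal error}\label{sec:minimal}

We impose the following condition throughout. It allows Nemytskii operators on $L^2$, which are in general not Fr\'echet differentiable.

\begin{assumption}\label{A1}
$X_0$ is $\cF_0$-measurable and has moments of all orders. The map $\Phi:H\to H\times\HS(U,H)$ is Lipschitz with constant $L$ and G\^ateaux differentiable, and $(x,h)\mapsto\Phi'(x)h$ is continuous.
\end{assumption}

Then \eqref{SPDE} has a unique continuous mild solution
$$X_t=S(t)X_0+\int_0^tS(t-s)\Phi(X_s)\,d\W_s,$$
and $\sup_t\|X_t\|$ has moments of all orders \cite[Chapter 7]{DZ}. Define
$$\cG_{il}(x):=\big(G'(x)G(x)u_i\big)u_l,\qquad \cG^\pm_{il}:=\tfrac12(\cG_{il}\pm\cG_{li}).$$
We have $\sum_{i,l}\|\cG_{il}(x)\|^2\le L^2\|G(x)\|^2$. By dominated convergence, $\cG$ and $\cG^\pm$ are continuous maps of linear growth from $H$ to $\ell^2:=\ell^2(\mathbb N^2;H)$. The entries of $2\cG^-$ are the Lie brackets of the vector fields $G(\cdot)u_i$. For $\theta\in\ell^2$ write
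$$\theta\cdot I_k:=\sum_{i,l}\theta_{il}I_k^{il},\qquad I_k^{il}:=\int_{t_k}^{t_{k+1}}(W^i_s-W^i_{t_k})\,dW^l_s .$$
Since $I_k^{il}+I_k^{li}=\Delta_kW^i\Delta_kW^l-\delta_{il}\Delta$, the term $\cG^+(x)\cdot I_k$ depends on $W$ only through $\Delta_kW$. The term $\cG^-(x)\cdot I_k$ is linear in the L\'evy areas $I_k^{il}-I_k^{li}$.

Let $\cI_n:=\sigma(X_0,W^i_{t_k}:i\ge1,k\le n)$. The \emph{minimal error} is
$$\varepsilon_n:=\inf\big\{|X-\hat X|_2:\hat X\text{ is }\cI_n\text{-measurable}\big\}=\max_k\big\|X_{t_k}-\E[X_{t_k}|\cI_n]\big\|_2 .$$
With $\gamma_r(x):=S(\Delta-r)G(S(r)x)$ and $\bar\gamma:=\Delta^{-1}\int_0^\Delta\gamma_r\,dr$, put
\begin{align*}
\omega_n^2&:=\max_k\sum_{j<k}\int_0^\Delta\E\big\|S(t_{k-1-j})(\gamma_r-\bar\gamma)(X_{t_j})\big\|^2dr,\\
\kappa^2&:=\sup_{t\le T}\frac12\int_0^t\E\|S(t-s)\cG^-(X_s)\|^2ds .
\end{align*}
By continuity, $\kappa=0$ if and only if $\cG^-(X_t)=0$ almost surely for every $t$.

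The optimal methods average the coefficients along the free flow, in the spirit of low-regularity integrators \cite{OS}. Put
$$\Psi_k(x):=\int_0^\Delta S(\Delta-r)F(S(r)x)\,dr+\bar\gamma(x)\Delta_kW,$$
and define two $\cI_n$-measurable schemes, both starting at $X_0$, by
\begin{align*}
\bar X_{k+1}&:=S(\Delta)\bar X_k+\Psi_k(\bar X_k),\\
\tilde X_{k+1}&:=S(\Delta)\big(\tilde X_k+\cG^+(\bar X_k)\cdot I_k\big)+\Psi_k(\tilde X_k).
\end{align*}

\begin{theorem}\label{T:minimal}
Let Assumption \ref{A1} hold. There is a constant $C$, depending only on $T$, $L$ and $\sup_{t\le T}\|S(t)\|$, such that
$$C^{-1}(\omega_n+\kappa\sd)-o(\sd)\le\varepsilon_n\le|X-\tilde X|_2\le C(\omega_n+\kappa\sd)+o(\sd).$$
If $\kappa>0$, then $\varepsilon_n\asymp|X-\bar X|_2\asymp\omega_n+\sd$ for large $n$.
\end{theorem}

Thus the Clark--Cameron barrier holds for every semigroup, including the smoothing ones. When the noise is not commutative, the single scheme $\bar X$ has the optimal order for all generators and all initial values.

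\section{Limit theorems for the error}\label{sec:limit}

We now consider the schemes
\begin{equation}\label{scheme}
X^n_{k+1}:=R_n\big(X^n_k+\Phi(X^n_k)\Delta_k\W\big),\qquad X_0^n:=X_0,
\end{equation}
with errors $e^n_k:=X_{t_k}-X^n_k$. We only ask for stability and consistency.

\begin{assumption}\label{A2}
The operators $R_n\in L(H)$ satisfy $\sup_n\max_{k\le n}\|R_n^k\|<\infty$, and $\max_{k\le n}\|(R_n^k-S(t_k))x\|\to0$ for every $x\in H$.
\end{assumption}

The \emph{exponential Euler scheme} has $R_n=S(\Delta)$. For contraction semigroups, the implicit Euler and Crank--Nicolson approximations of $S(\Delta)$ also qualify.

\subsection{The limiting error law}
Let $B^{il}$, $i,l\ge1$, be independent Brownian motions, independent of $\cF$, on a product extension of $\Omega$. Let $V$ be the solution of the linear equation
\begin{equation}\label{V}
V_t=\int_0^tS(t-s)\Phi'(X_s)V_s\,d\W_s+\frac1{\sqrt2}\sum_{i,l}\int_0^tS(t-s)\cG_{il}(X_s)\,dB^{il}_s .
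\end{equation}
Let $V^n$ solve the same equation on $\Omega$, with $\cG_{il}(X_s)\,dB_s^{il}$ replaced by $\cG_{il}(X_{\eta})\,dB_s^{n,il}$, where
$$B^{n,il}_t:=\sqrt{2/\Delta}\int_0^t(W^i_s-W^i_{\eta})\,dW^l_s .$$
With the commutator $c_r(x):=\Phi(S(r)x)-S(r)\Phi(x)$, the \emph{defect} of the scheme is
\begin{align}\label{defect}
D^n_k:={}&(S(t_k)-R_n^k)X_0+\sum_{j<k}\big(S(t_{k-j})-R_n^{k-j}\big)\Phi(X_{t_j})\Delta_j\W\notag\\
&+\int_0^{t_k}S(t_k-s)\,c_{s-\eta}(X_\eta)\,d\W_s .
\end{align}
For the exponential Euler scheme only the integral remains.

\begin{theorem}\label{T:expansion}
Let Assumptions \ref{A1} and \ref{A2} hold.
\begin{itemize}
\item[(i)] $V^n\to V$ stably in $C([0,T];H)$, and all moments of $\sup_t\|V^n_t\|$ are bounded in $n$.
\item[(ii)] Let $|\cdot|$ be $|\cdot|_p$ with $p\ge2$, or $|\cdot|^*_p$ with $p>2$. Then
$$C^{-1}|D^n|-o(\sd)\le|e^n-\sd\,V^n|\le C|D^n|+o(\sd).$$
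\end{itemize}
In particular, $|e^n|+\sd\asymp|D^n|+\sd$, and $e^n=\sd\,V^n+o(\sd)$ in the norm $|\cdot|$ if and only if $|D^n|=o(\sd)$.
\end{theorem}

The limit theorem is an immediate consequence.

\begin{corollary}\label{C:law}
Let Assumptions \ref{A1} and \ref{A2} hold, and put $\mathcal E^n_t:=\Delta^{-1/2}e^n_{\lfloor t/\Delta\rfloor}$.
\begin{itemize}
\item[(i)] If $|D^n|_2=o(\sd)$, then $(\mathcal E^n_{s_1},\dots,\mathcal E^n_{s_m})\to(V_{s_1},\dots,V_{s_m})$ stably in $H^m$ for all $s_1,\dots,s_m\in[0,T]$, and $\E\|\mathcal E^n_t\|^2\to\E\|V_t\|^2$.
\item[(ii)] If $|D^n|_p^*=o(\sd)$ for some $p>2$, then $\mathcal E^n\to V$ stably in the Skorokhod space $\mathcal D([0,T];H)$.
\end{itemize}
\end{corollary}

\subsection{When is the defect negligible?}
In the parabolic case no further condition is needed.

\begin{proposition}\label{P:analytic}
Let Assumption \ref{A1} hold, let $S$ be analytic and let $R_n=S(\Delta)$. Then $|D^n|_2=o(\sd)$.
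\end{proposition}

For general semigroups we use spatial regularity in the form employed in \cite{KV}.

\begin{assumption}[$\alpha$]\label{A3}
There is a separable Hilbert space $Y$, continuously embedded in $H$, on which $S$ restricts to a $C_0$-semigroup. The variable $\|X_0\|_Y$ has moments of all orders, and $\Phi$ maps $Y$ into $Y\times\HS(U,Y)$ with linear growth. For $r\le T$ and $k\le n$,
$$\|S(r)-I\|_{Y\to H}\le Cr^\alpha,\qquad\|S(t_k)-R_n^k\|_{Y\to H}\le C\Delta^\alpha .$$
\end{assumption}

\begin{proposition}\label{P:regular}
Let Assumptions \ref{A1}, \ref{A2} and \ref{A3}$(\alpha)$ hold with $0<\alpha\le1/2$, and let $p>2$.
\begin{itemize}
\item[(i)] $|e^n|_p^*\le C\Delta^\alpha$. This remains true if $\Phi$ is merely Lipschitz.
\item[(ii)] Suppose that $\alpha=1/2$, that $\Phi:Y\to Y\times\HS(U,Y)$ is continuous, and that $\max_k\|(S(t_k)-R_n^k)y\|=o(\sd)$ for $y$ in a dense subset of $Y$. Then $|D^n|_p^*=o(\sd)$.
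\end{itemize}
\end{proposition}

Part (i) has no logarithmic factor, and neither $S$ nor $R_n$ has to be contractive. In (ii) one may take the interpolation space $Y=[H,D(\mathcal A)]_{1/2}$ for the exponential Euler scheme. For contraction semigroups, the implicit Euler and Crank--Nicolson approximations have errors $O(\Delta)$ on $D(\mathcal A^2)$ and $O(\Delta^2)$ on $D(\mathcal A^3)$, respectively \cite{BT}. By interpolation, the conditions on $R_n$ then hold with $Y=D(\mathcal A)$ and $Y=D((1-\mathcal A)^{3/4})$. For such data, all three schemes have the same limiting error.

\begin{example}[Maxwell and transport equations]
Let $\mathcal A=\sum_ja_j\partial_j$ on $L^2(\mathbb R^d;\mathbb R^m)$, with constant symmetric matrices $a_j$. Let $F=0$ and $G(x)u_l=q_lx$, with real functions $q_l$ such that $\sum_l\|q_l\|^2_{W^{1,\infty}}<\infty$. Duhamel's formula gives $\|S(r)q_l-q_lS(r)\|\le Cr\|\nabla q_l\|_\infty$. By \eqref{fact}, the exponential Euler scheme has $|D^n|_p^*=O(\Delta)$. So Corollary \ref{C:law}(ii) holds for all initial values in $L^2$.
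\end{example}

The central limit theorem of \cite{BSV} holds under a bound of the form $\|(S(r)-I)x\|=O(\sqrt r)$. For the Euler error such a bound is not enough, and a different limit can appear.

\begin{example}[Critical regularity]\label{E:critical}
Let $H=L^2(\mathbb R)\times\mathbb R$, $U=L^2(\mathbb R)$ and $S(t)(x,y)=(x(\cdot+t),y)$. Take $F=0$, $G(x,y)u=(0,\langle x,u\rangle)$ and $X_0=(\mathbf 1_{[0,1]},0)$. Then $\|(S(r)-I)X_t\|^2=2r$ for $r\le1$. Moreover $\cG=0$, so $V=0$. The exponential Euler scheme reproduces the first component $x_t$ exactly. Its error in the second component is the Gaussian martingale $\int_0^{t_k}\langle x_s-x_\eta,dW_s\rangle$, with variance $t_k\Delta$ for $\Delta\le1$. Hence the second component of $\mathcal E^n$ converges in law to a Brownian motion.
\end{example}

\begin{remark}[Locally Lipschitz coefficients]
Suppose that $\Phi$ is $C^1$ on $H$ with derivative bounded on balls, and that the linear growth bound on $Y$ holds uniformly on balls of $H$. Keep the other hypotheses of Proposition \ref{P:regular}(ii), and assume that \eqref{SPDE} has a continuous solution on $[0,T]$. Then $\mathcal E^n\to V$ stably in $\mathcal D([0,T];H)$. To see this, multiply $\Phi$ by $\chi(\|x\|^2/K)$, where $\chi$ is smooth, compactly supported and equal to one on $[0,1]$. On the event $\{\sup_t\|X_t\|^2<K/2\}$ this changes neither $X$ nor $V$, and it changes the scheme only with probability tending to zero. Now let $K\to\infty$. The remark covers cubic Schr\"odinger equations with $H=H^s(\mathbb T^d)$, $Y=H^{s+1}(\mathbb T^d)$ and $s>d/2$.
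\end{remark}

\subsection{The optimal constant}
Let $V^-$ solve \eqref{V} with $\cG^-$ in place of $\cG$. Define $N^\pm_0:=0$ and
\begin{equation}\label{N}
N^\pm_{k+1}:=R_n\big(N_k^\pm+\Phi'(X^n_k)N_k^\pm\,\Delta_k\W+\cG^\pm(X^n_k)\cdot I_k\big).
\end{equation}
The sequence $N^+$ is $\cI_n$-measurable.

\begin{theorem}\label{T:constant}
Let Assumptions \ref{A1} and \ref{A2} hold, and let $|D^n|_2=o(\sd)$. Then
$$\lim_{n\to\infty}\frac{\E\|X_T-\E[X_T|\cI_n]\|^2}{\Delta}=\lim_{n\to\infty}\frac{\E\|X_T-X^n_n-N^+_n\|^2}{\Delta}=\E\|V^-_T\|^2 .$$
The limit is positive if $\mathbb P(\cG^-(X_T)\ne0)>0$.
\end{theorem}

By Proposition \ref{P:analytic}, this applies to every analytic semigroup under Assumption \ref{A1} alone.

\section{Outline of the proofs}\label{sec:outline}

The common starting point is Lemma \ref{L:adjusted}. After division by $\sd$, the adjusted increments \eqref{adjusted} form a tight family. A G\^ateaux derivative is therefore enough to linearise $\Phi$ along them, and the result is the double integral $\cG(X_{t_k})\cdot I_k$.

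For Theorem \ref{T:minimal} we split each step into four parts. Two of them are determined by $X_{t_k}$ and $\Delta_kW$. The other two are a Wiener integral with an integrand of mean zero and a combination of L\'evy areas. These are orthogonal to each other and to $\cI_n$, and their accumulated sizes are $\omega_n$ and $\kappa\sd$. Testing against their sum gives the lower bound.

For Theorem \ref{T:expansion} we follow the pattern of \cite{BSV}:
\begin{itemize}
\item[(a)] After projection onto finitely many vectors of $D(\mathcal A)$, the convolutions become continuous functions of finite-dimensional semimartingales. The classical limit theorem applies to these.
\item[(b)] The errors of the projection are uniformly small. We propagate this property along the Picard iterates of \eqref{V}.
\item[(c)] The remainder $e^n-\sd\,V^n$ solves a Lipschitz recursion forced by $D^n$, which can be estimated in both directions.
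\end{itemize}
The logarithm is avoided by writing $S(t_k)-R_n^k$ as an entry of the $k$th power of a single triangular operator.

\section{Conclusion}\label{sec:conclusion}

We have determined the minimal error for \eqref{SPDE} on equidistant grids up to constants and terms of order $o(\sd)$. For a given scheme \eqref{scheme} there are three cases.
\begin{itemize}
\item[(i)] If the defect is $o(\sd)$, the Kurtz--Protter limit holds, and a linear correction attains the optimal constant.
\item[(ii)] If the defect is of order $\sd$, the error is $O(\sd)$, but its limit can differ from $V$.
\item[(iii)] If the defect dominates $\sd$, it is comparable to the error.
\end{itemize}
Some questions remain open.

\textit{Other grids}: Our lower bounds do not cover adaptive or coordinate-dependent sampling times, which can improve the order for heat equations \cite{MR}.

\textit{Commutative noise}: If $\kappa=0$ and $\omega_n=o(\sd)$, we only show that $\varepsilon_n=o(\sd)$. Finer rates would require smoother coefficients.

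\textit{Rough noise}: We need $G$ to be Hilbert--Schmidt, which excludes the heat equation with space-time white noise.

\appendix

\section{Technical tools}

\subsection{Uniform control of tails}
Call a family of random variables in a separable Hilbert space \emph{controlled} if it is tight and bounded in every $L^q$. The family $(X_t)_{t\le T}$ is controlled.

\begin{lemma}\label{L:control}
Let $p<\infty$.
\begin{itemize}
\item[(a)] Let $(\xi_\iota)$ be controlled. Let $f_n$ be measurable maps of uniform polynomial growth that tend to zero uniformly on compact sets. Then $\sup_\iota\|f_n(\xi_\iota)\|_p\to0$.
\item[(b)] Let $(\xi_\iota)$ be controlled and let $f$ be continuous with polynomial growth. Then $(f(\xi_\iota))$ is controlled. If $\zeta^n_\iota$ is bounded in every $L^q$ and tends to zero in probability uniformly in $\iota$, then $\sup_\iota\|f(\xi_\iota+\zeta^n_\iota)-f(\xi_\iota)\|_p\to0$.
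\item[(c)] A family bounded in every $L^q$ is controlled if $\sup_\iota\|(I-\Pi_N)\xi_\iota\|_2\to0$ for some finite-rank orthogonal projections $\Pi_N$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose a compact set $K$ with $\sup_\iota\mathbb P(\xi_\iota\notin K)$ small. In (a) and (b), the event $\{\xi_\iota\notin K\}$ contributes little by H\"older's inequality. On its complement, use the hypothesis in (a). In (b), use that $\sup_{x\in K}\|f(x+z)-f(x)\|\to0$ as $z\to0$. Part (c) is the equi-small tails criterion for tightness, see \cite[Section 5]{BSV}.
\end{proof}

We often apply (a) to $f_n(\psi)=\sup_\lambda\|T_{n,\lambda}\psi\|$, where the operators $T_{n,\lambda}$ are uniformly bounded and $\sup_\lambda\|T_{n,\lambda}x\|\to0$ for every $x$. These $f_n$ are equi-Lipschitz. They tend to zero pointwise also on Hilbert--Schmidt operators, by dominated convergence, and hence uniformly on compact sets. Examples are $S(r)-I$ with $r\le\Delta$, and $(I-\Pi_N)S(t)$ with $t\le T$ when $\Pi_N\to I$ strongly.

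\subsection{Discrete maximal inequalities}
In this subsection $d_j:=\int_{t_j}^{t_{j+1}}\psi_s\,d\W_s$ for a predictable $\psi$, which may depend on $n$.

\begin{lemma}\label{L:max}
Let $R$ be an operator on a Hilbert space with $\|R^k\|\le M$ for $k\le n$, and let $y_k:=\sum_{j<k}R^{k-1-j}d_j$. With $C=C(p,M,T)$,
$$\|y_k\|_p^2\le C\int_0^{t_k}\|\psi_s\|_p^2\,ds\quad(p\ge2),\qquad|y|_p^*\le C\sup_s\|\psi_s\|_p\quad(p>2).$$
\end{lemma}
\begin{proof}
The first bound follows from the Burkholder--Davis--Gundy and Minkowski inequalities. For the second we use dyadic chaining. For a block $J=\{i2^m,\dots,(i+1)2^m-1\}\subset\{0,\dots,n-1\}$, put $\zeta_J:=\sum_{j\in J}R^{\max J-j}d_j$. The set $\{0,\dots,k-1\}$ is a disjoint union of blocks of different lengths, and
\begin{equation}\label{blocks}
y_k=\sum_JR^{k-1-\max J}\zeta_J
\end{equation}
for these blocks. There are at most $T/(2^m\Delta)$ blocks of length $2^m$. The first bound, applied to each of them, gives
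\begin{equation}\label{level}
\big\|\max_{|J|=2^m}\|\zeta_J\|\big\|_p\le C(2^m\Delta)^{1/2-1/p}\sup_s\|\psi_s\|_p .
\end{equation}
Now sum over all $m$ with $2^m\Delta\le T$.
\end{proof}

Replacing $d_j$ by $Rd_j$ gives the same bounds for $\sum_{j<k}R^{k-j}d_j$.

\begin{lemma}\label{L:triangular}
Let Assumption \ref{A2} hold. Let $Y$ be a separable Hilbert space, continuously embedded in $H$, on which $S$ restricts to a $C_0$-semigroup. Suppose that, for some $\delta_n>0$, the operators $E_{n,k}:=\delta_n^{-1}(S(t_k)-R_n^k)$, $k\le n$, are uniformly bounded from $Y$ to $H$. Let $\psi$ take values in $Y\times\HS(U,Y)$ and put $z_k:=\sum_{j<k}E_{n,k-j}d_j$. Then, for $p>2$,
$$|z|_p^*\le C\sup_s\|\psi_s\|_p,$$
with the norm of $Y\times\HS(U,Y)$ on the right. If the variables $\psi_s$, for all $n$ and $s$, are controlled in this space and $\max_k\|E_{n,k}y\|\to0$ for all $y\in Y$, then $|z|_p^*\to0$.
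\end{lemma}
\begin{proof}
On $H\times Y$ define $\mathbf T(x,y):=(R_nx+E_{n,1}y,S(\Delta)y)$. By induction,
$$\mathbf T^k(x,y)=\big(R_n^kx+E_{n,k}y,\;S(t_k)y\big).$$
These powers are uniformly bounded, and $z_k$ is the first component of $\sum_{j<k}\mathbf T^{k-j}(0,d_j)$. Lemma \ref{L:max} gives the first claim.

For the second claim, use \eqref{blocks} for $\mathbf T$ and the increments $\mathbf T(0,d_j)$. By \eqref{level}, the blocks with $|J|\Delta\le h$ contribute at most $Ch^{1/2-1/p}$. There are at most $2T/h$ other blocks. Each contributes at most $C\|\zeta_J'\|+\max_k\|E_{n,k}\zeta_J''\|$, where
$$\zeta'_J:=\sum_{j\in J}E_{n,\max J+1-j}\,d_j,\qquad\zeta''_J:=\sum_{j\in J}S(t_{\max J+1-j})\,d_j .$$
By Lemma \ref{L:control}(a), $\|\zeta'_J\|_p\le C\sup_{s,k}\|E_{n,k}\psi_s\|_p\to0$. For finite-rank projections $\Pi_N\to I$ in $Y$, the same lemma shows that
$$\|(I-\Pi_N)\zeta''_J\|_2\le C\sup_{s,t}\|(I-\Pi_N)S(t)\psi_s\|_2\to0$$
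as $N\to\infty$, uniformly in $n$ and $J$. So $(\zeta_J'')$ is controlled in $Y$, and $\max_k\|E_{n,k}\zeta''_J\|\to0$ in $L^p$, uniformly in $J$. Let $n\to\infty$ and then $h\to0$.
\end{proof}

\subsection{Expansion along the adjusted increments}
Let $\theta_i$ be $\cF_{\eta(s)}$-measurable with values in a Hilbert space. Conditional Gaussianity gives
\begin{equation}\label{gauss}
\Big\|\sum_i\theta_i(W_s^i-W^i_\eta)\Big\|_p\le C\sd\,\Big\|\Big(\sum_i\|\theta_i\|^2\Big)^{1/2}\Big\|_p .
\end{equation}
Let $\Theta:H\to\ell^2$ be continuous with linear growth. Define
\begin{gather*}
b^n_su_l:=\Delta^{-1/2}\sum_i\Theta_{il}(X_\eta)(W^i_s-W^i_\eta),\qquad\xi^n_s:=\Delta^{-1/2}G(X_\eta)(W_s-W_\eta),\\
Z^n_t[\Theta]:=\int_0^tS(t-s)b^n_s\,dW_s,\qquad Q^n_k[\Theta]:=\sum_{j<k}S(t_{k-j})\,\Theta(X_{t_j})\cdot I_j .
\end{gather*}
The families $(b^n_s)$ and $(\xi^n_s)$ are controlled. Indeed, \eqref{gauss} bounds their moments and their tails by those of $\Theta(X_\eta)$ and $G(X_\eta)$, so Lemma \ref{L:control} applies. Finally, put
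$$\check X_s:=S(s-\eta)X_\eta,\qquad P^n_t:=\int_0^tS(t-s)\big(\Phi(X_s)-\Phi(\check X_s)\big)\,d\W_s .$$

\begin{lemma}\label{L:adjusted}
For $p>2$,
$$\big|P^n-\sd\,Z^n[\cG]\big|_p^*=o(\sd),\qquad\big|Q^n[\Theta]-\sd\,Z^n[\Theta]\big|_p^*=o(\sd).$$
\end{lemma}
\begin{proof}
The adjusted increment is $X_s-\check X_s=\int_\eta^sS(s-v)\Phi(X_v)\,d\W_v$. Hence
$$\big\|\Delta^{-1/2}(X_s-\check X_s)-\xi^n_s\big\|_p\le C\sd+C\sup_{\eta\le v\le s}\|S(s-v)G(X_v)-G(X_\eta)\|_p .$$
By Lemma \ref{L:control}, this tends to zero uniformly in $s$, and so does $\|\check X_s-X_\eta\|_p$. Write
$$\Phi(X_s)-\Phi(\check X_s)=\int_0^1\Phi'\big(\check X_s+\lambda(X_s-\check X_s)\big)(X_s-\check X_s)\,d\lambda .$$
Lemma \ref{L:control}(b), applied to $f(x,h)=\Phi'(x)h$ and the family $(X_\eta,\xi_s^n)$, gives
$$\sup_s\big\|\Delta^{-1/2}\big(\Phi(X_s)-\Phi(\check X_s)\big)-\Phi'(X_\eta)\xi^n_s\big\|_p\to0 .$$
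By \eqref{fact}, we may therefore use $\Phi'(X_\eta)\xi_s^n$ as the integrand in $\Delta^{-1/2}P^n$. Its second component is $b^n_s$ for $\Theta=\cG$, which gives $Z^n[\cG]$. By the stochastic Fubini theorem, its first component gives
$$\sum_{j<k}S(t_{k-1-j})\int_{t_j}^{t_{j+1}}\Big(\Delta^{-1/2}\int_v^{t_{j+1}}S(t_{j+1}-s)F'(X_{t_j})G(X_{t_j})\,ds\Big)dW_v .$$
The integrand is $O(\sd)$ in $L^p$, so this sum tends to zero by Lemma \ref{L:max}. For the second claim, note that
$$\Delta^{-1/2}Q^n_k[\Theta]-Z^n_{t_k}[\Theta]=\int_0^{t_k}S(t_k-s)\big(S(s-\eta)-I\big)b^n_s\,dW_s,$$
and use \eqref{fact} and Lemma \ref{L:control}(a).
\end{proof}

We also need a symmetry that underlies the antithetic method of \cite{GS}. Replacing $W_s$ by $W_{t_j}+W_{t_{j+1}}-W_{t_j+t_{j+1}-s}$ on $[t_j,t_{j+1}]$ preserves the law of $W$ and all increments over the grid. It changes the sign of the L\'evy areas of that step. We call this the \emph{reversal} of step $j$.

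\section{Proof of the theorem on the minimal error}

\begin{proof}[Proof of Theorem \ref{T:minimal}]
Write $Q^\pm:=Q^n[\cG^\pm]$ and
$$O_k:=\sum_{j<k}S(t_{k-1-j})\int_{t_j}^{t_{j+1}}(\gamma_{s-t_j}-\bar\gamma)(X_{t_j})\,dW_s .$$
The mild formula and Lemma \ref{L:adjusted} give
\begin{equation}\label{four}
X_{t_k}=S(t_k)X_0+\sum_{j<k}S(t_{k-1-j})\Psi_j(X_{t_j})+Q^+_k+O_k+Q^-_k+r_k,
\end{equation}
where $|r|_2=o(\sd)$. By It\^o's isometry, $|O|_2=\omega_n$, and $\omega_n\to0$ by Lemma \ref{L:control}(a). The variables $I_j^{il}$ are orthogonal with variance $\Delta^2/2$, so
$$\E\|Q_k^\pm\|^2=\frac{\Delta^2}2\sum_{j<k}\E\|S(t_{k-j})\cG^\pm(X_{t_j})\|^2 .$$
The function $(t,s)\mapsto\E\|S(t)\cG^\pm(X_s)\|^2$ is continuous. Hence $|Q^+|_2=O(\sd)$ and $|Q^-|_2=(\kappa+o(1))\sd$. For any adapted sequence $x$, Lemma \ref{L:max} yields
\begin{equation}\label{lip}
\Big\|\sum_{j<k}S(t_{k-1-j})\big(\Psi_j(X_{t_j})-\Psi_j(x_j)\big)\Big\|_2^2\le C\Delta\sum_{j<k}\|X_{t_j}-x_j\|_2^2 .
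\end{equation}

\emph{Upper bounds.} Subtract the recursion for $\bar X$ from \eqref{four}. Then \eqref{lip} and Gronwall's lemma give $|X-\bar X|_2\le C\omega_n+O(\sd)$, which tends to zero. Moreover, $|\bar X|_q$ is bounded for each $q$, by Lemma \ref{L:max} and Gronwall's lemma. By Lemma \ref{L:control}(b), replacing $X_{t_j}$ by $\bar X_j$ in $Q^+$ therefore costs $o(\sd)$. Subtracting the recursion for $\tilde X$ from \eqref{four} now gives
$$|X-\tilde X|_2\le C(\omega_n+\kappa\sd)+o(\sd).$$

\emph{Lower bound.} Fix $k$ and put $\Xi:=O_k+Q_k^-$. Its $j$th summand has conditional mean zero given $\cF_{t_j}$ and $\Delta_jW$. For $O$ this holds because a Wiener integral whose integrand has mean zero is independent of the increment. For $Q^-$ it follows from the reversal of step $j$. Later increments are independent of $\cF_{t_{j+1}}$, so $\E[\Xi|\cI_n]=0$.

Summands of $O$, $Q^+$ and $Q^-$ with different indices $j$ are orthogonal, being martingale differences. The $j$th summand of $Q^+$ is a function of $X_{t_j}$ and $\Delta_jW$, so $Q_k^+$ is orthogonal to $\Xi$. Given $\cF_{t_j}$, the $j$th summands of $O$ and $Q^-$ lie in the first and second Wiener chaos. Thus
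$$\|\Xi\|_2^2=\|O_k\|_2^2+\|Q_k^-\|_2^2 .$$

Let $\hat X_j:=\E[X_{t_j}|\cI_n]$. This sequence is adapted, and each $\Psi_j(\hat X_j)$ is $\cI_n$-measurable. Taking the inner product of \eqref{four} with $\Xi$, we obtain
$$\E\langle X_{t_k}-\hat X_k,\Xi\rangle=\|\Xi\|_2^2+\E\Big\langle\sum_{j<k}S(t_{k-1-j})\big(\Psi_j(X_{t_j})-\Psi_j(\hat X_j)\big)+r_k,\;\Xi\Big\rangle .$$
The Cauchy--Schwarz inequality and \eqref{lip} give $\|\Xi\|_2\le C\varepsilon_n+|r|_2$. Taking the maximum over $k$ proves the lower bound. The last assertion follows from this and the bound for $\bar X$.
\end{proof}

\section{Proofs of the limit theorems}

Put $(\cK y)_t:=\int_0^tS(t-s)\Phi'(X_s)y_s\,d\W_s$, and let $Z[\Theta]$ be the last term of \eqref{V} with $\Theta$ in place of $\cG$. Let $V[\Theta]$ and $V^n[\Theta]$ be the solutions of
$$V[\Theta]=Z[\Theta]+\cK V[\Theta],\qquad V^n[\Theta]=Z^n[\Theta]+\cK V^n[\Theta].$$
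Then $V=V[\cG]$, $V^n=V^n[\cG]$ and $V^-=V[\cG^-]$. By \eqref{fact} and \eqref{gauss}, the Picard iterates of these equations converge in $L^p(\Omega;C([0,T];H))$ for every $p>2$, uniformly in $n$. The iterates and the solutions are bounded in these spaces.

\subsection{Stable convergence}
The following lemma contains Theorem \ref{T:expansion}(i).

\begin{lemma}\label{L:stable}
$V^n[\Theta]\to V[\Theta]$ stably in $C([0,T];H)$.
\end{lemma}
\begin{proof}
We use two known facts. First, for each $N$, the processes $(B^{n,il})_{i,l\le N}$ converge stably to $(B^{il})_{i,l\le N}$ in $C([0,T];\mathbb R^{N\times N})$ \cite[Section 5]{JP}. Second, stable convergence passes through approximations that are uniformly close in probability. This is \cite[Theorem 3.2]{Bi}, applied under the measures $\mathbb P(\cdot|A)$, $A\in\cF$.

Let $\Pi_N$ project onto the first $N$ vectors of an orthonormal basis of $H$ contained in $D(\mathcal A)$. If $m$ is a continuous semimartingale in $\Pi_NH$ with $m_0=0$, then
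\begin{equation}\label{parts}
\int_0^tS(t-s)\,dm_s=m_t+\int_0^tS(t-s)\mathcal Am_s\,ds,
\end{equation}
which is a continuous function of the path $m$. Put $\tau=\tau_N(s):=\frac TN(\lfloor Ns/T\rfloor-1)^+$. For $n\ge N$ we have $\tau_N(s)\le\eta(s)$.

\emph{Step 1.} Define
$$Z^{n,N}_t:=\frac1{\sqrt2}\sum_{i,l\le N}\int_0^tS(t-s)\Pi_N\Theta_{il}(X_\tau)\,dB^{n,il}_s,$$
and define $Z^{\infty,N}$ in the same way with $B$. The function $\tau_N$ is piecewise constant. By \eqref{parts}, $Z^{n,N}$ is thus a fixed continuous function of $X$ and $(B^{n,il})_{i,l\le N}$, and $Z^{n,N}\to Z^{\infty,N}$ stably. By \eqref{fact} and \eqref{gauss},
$$\Big\|\sup_t\|Z^n_t[\Theta]-Z^{n,N}_t\|\Big\|_p\le C\sup_s\big\|\Theta(X_\eta)-\big(\mathbf 1_{i,l\le N}\Pi_N\Theta_{il}(X_\tau)\big)_{i,l}\big\|_p .$$
By Lemma \ref{L:control}, this tends to zero as $N\to\infty$, uniformly in $n\ge N$. Likewise $Z^{\infty,N}\to Z[\Theta]$. Hence $Z^n[\Theta]\to Z[\Theta]$ stably.

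\emph{Step 2.} Define
$$(\cK_Ny)_t:=\int_0^tS(t-s)\Pi_N\Big(F'(X_\tau)y_\tau\,ds+\sum_{l\le N}\big(G'(X_\tau)y_\tau\big)u_l\,dW^l_s\Big).$$
By \eqref{parts}, this is a continuous function of $(X,y,W^1,\dots,W^N)$. Suppose that $(y^n)$ is adapted, tight in $C([0,T];H)$ and bounded in every $L^q(\Omega;C([0,T];H))$. Then the values $y_s^n$ are controlled, and $y^n_s-y^n_{\tau_N(s)}\to0$ in probability as $N\to\infty$, uniformly in $n$ and $s$. By \eqref{fact} and Lemma \ref{L:control}, $(\cK-\cK_N)y^n\to0$ in $L^p(\Omega;C([0,T];H))$, uniformly in $n$. The same holds for a single such process on the extended space.

Let $y^{n,0}:=Z^n[\Theta]$ and $y^{n,m+1}:=Z^n[\Theta]+\cK y^{n,m}$, and define $y^m$ in the same way from $Z[\Theta]$. Suppose that $(Z^n[\Theta],y^{n,m})\to(Z[\Theta],y^m)$ stably. Then this convergence holds jointly with $\cK_Ny^{n,m}\to\cK_Ny^m$ for each $N$. By the preceding paragraph, it also holds jointly with $\cK y^{n,m}\to\cK y^m$. By induction and Step 1, every Picard iterate converges stably. The iterates approximate $V^n[\Theta]$ uniformly in $n$, which proves the lemma.
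\end{proof}

\subsection{The expansion of the error}
We first record that, for $y^n=V^n[\Theta]$ and $p>2$,
\begin{equation}\label{discreteK}
\sum_{j<k}R_n^{k-j}\,\Phi'(X_{t_j})y^n_{t_j}\,\Delta_j\W=(\cK y^n)_{t_k}+o(1)\qquad\text{in }|\cdot|_p^* .
\end{equation}
Indeed, the integrands are controlled by Lemma \ref{L:stable}. Lemma \ref{L:triangular} with $Y=H$ and $\delta_n=1$ lets us replace $R_n$ by $S(\Delta)$. The sum then equals
$$\int_0^{t_k}S(t_k-s)\,S(s-\eta)\Phi'(X_\eta)y^n_\eta\,d\W_s .$$
Since $(y^n)$ is tight in $C([0,T];H)$, Lemma \ref{L:control} shows that $S(s-\eta)\Phi'(X_\eta)y^n_\eta-\Phi'(X_s)y^n_s$ tends to zero in $L^p$, uniformly in $s$. Now \eqref{fact} gives \eqref{discreteK}.

\begin{proof}[Proof of Theorem \ref{T:expansion}(ii)]
Insert
$$\Phi(X_s)=\big(\Phi(X_s)-\Phi(\check X_s)\big)+c_{s-\eta}(X_\eta)+S(s-\eta)\Phi(X_\eta)$$
into the mild formula and subtract \eqref{scheme}. This gives the identity
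\begin{equation}\label{identity}
e^n_k=D^n_k+P^n_{t_k}+\sum_{j<k}R_n^{k-j}\big(\Phi(X_{t_j})-\Phi(X^n_j)\big)\Delta_j\W .
\end{equation}
Put $\rho:=e^n-\sd\,V^n$ and $\ell_j:=\Phi(X_{t_j}-\sd\,V^n_{t_j})-\Phi(X^n_j)$. Then $\|\ell_j\|\le L\|\rho_j\|$. The mean value formula and Lemma \ref{L:control}(b) give
$$\Phi(X_{t_j})-\Phi(X_j^n)=\sd\,\Phi'(X_{t_j})V^n_{t_j}+\ell_j+o(\sd)$$
in every $L^q$, uniformly in $j$. Combine this with Lemmas \ref{L:max} and \ref{L:adjusted}, with \eqref{discreteK}, and with $V^n=Z^n[\cG]+\cK V^n$. Then \eqref{identity} becomes
\begin{equation}\label{rho}
\rho_k=D^n_k+\sum_{j<k}R_n^{k-j}\ell_j\,\Delta_j\W+r_k,\qquad|r|_q^*=o(\sd)\text{ for all }q<\infty .
\end{equation}
By Lemma \ref{L:max},
$$\|\rho_k\|_p^2\le C|D^n+r|_p^2+C\Delta\sum_{j<k}\|\rho_j\|_p^2,$$
so $|\rho|_p\le C|D^n|_p+o(\sd)$ by Gronwall's lemma. By the same Lemma \ref{L:max}, the sum in \eqref{rho} has norm at most $C|\rho|_p$ in $|\cdot|_p$, and also in $|\cdot|^*_p$ if $p>2$. Solving \eqref{rho} for $\rho$ and for $D^n$ in turn gives both inequalities.
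\end{proof}

\begin{proof}[Proof of Theorem \ref{T:constant}]
By Theorem \ref{T:expansion}, $|e^n|_2\to0$. By Lemma \ref{L:max} and Gronwall's lemma, $|X^n|_q$ is bounded for each $q$. Put $y^\pm:=V^n[\cG^\pm]$ and $\rho^\pm:=N^\pm-\sd\,y^\pm$. From \eqref{N},
$$N^\pm_k=\sum_{j<k}R_n^{k-j}\Big(\Phi'(X^n_j)\big(\rho_j^\pm+\sd\,y^\pm_{t_j}\big)\Delta_j\W+\cG^\pm(X^n_j)\cdot I_j\Big).$$
In the terms without $\rho^\pm$, we may replace $X_j^n$ by $X_{t_j}$ at a cost $o(\sd)$ in $|\cdot|_2$, by Lemma \ref{L:control}(b). By \eqref{discreteK} and Lemmas \ref{L:triangular} and \ref{L:adjusted}, these terms then add up to
$$\sd\,\big(\cK y^\pm+Z^n[\cG^\pm]\big)_{t_k}+o(\sd)=\sd\,y_{t_k}^\pm+o(\sd).$$
Gronwall's lemma gives $|\rho^\pm|_2=o(\sd)$. Since $V^n=y^++y^-$, Theorem \ref{T:expansion} yields
$$X_T=X^n_n+N_n^++N_n^-+o(\sd)\qquad\text{in }L^2 .$$
The first two terms are $\cI_n$-measurable. Reversing all steps leaves $X_0$ and the increments unchanged and turns $N^-$ into $-N^-$. Hence $\E[N_n^-|\cI_n]=0$. Both quotients in the theorem therefore equal $\E\|y^-_T\|^2+o(1)$. This converges to $\E\|V_T^-\|^2$ by Lemma \ref{L:stable} and the moment bounds.

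For positivity, write $V^-=V'+V''$, where $V'$ and $V''$ are forced by the increments of $B$ before and after time $T-h$. Changing the sign of the latter increments shows that $V'_T$ and $V''_T$ are orthogonal. Moreover $\sup_t\|V''_t\|_2=O(\sqrt h)$ and $V''=0$ on $[0,T-h]$, so $\|(\cK V'')_T\|_2=O(h)$. Therefore
$$\E\|V_T^-\|^2\ge\E\|V''_T\|^2=\tfrac h2\,\E\|\cG^-(X_T)\|^2+o(h),$$
which is positive for small $h$.
\end{proof}

\section{Remaining proofs}\label{app:rest}

\begin{proof}[Proof of Proposition \ref{P:analytic}]
For $0\le m\le n$ let $a_{n,m}$ be the supremum of $\|(S(r)-I)S(t)\xi\|_2$ over $r\le\Delta$, $m\Delta\le t\le T$ and $\xi\in\{X_0\}\cup\{\Phi(X_s):s\le T\}$. Analyticity gives $\|(S(r)-I)S(t)\|\le C\min\{1,r/t\}$, so $a_{n,m}\le C/(1+m)$. For fixed $m$, we have $a_{n,m}\to0$ by Lemma \ref{L:control}(a). By dominated convergence, $a_n^2:=\sum_ma_{n,m}^2\to0$.

The mild formula gives, for $r\le\Delta$,
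$$\|(S(r)-I)X_{t_j}\|_2^2\le C(a_{n,j}^2+\Delta a_n^2).$$
Write $c_r(x)=\big(\Phi(S(r)x)-\Phi(x)\big)-(S(r)-I)\Phi(x)$. By Lipschitz continuity, the first part contributes at most $C\Delta\sum_j(a_{n,j}^2+\Delta a_n^2)\le C\Delta a_n^2$ to $|D^n|_2^2$. The second part contributes at most
$$C\max_k\int_0^{t_k}\big\|(S(s-\eta)-I)S(t_k-s)\Phi(X_\eta)\big\|_2^2\,ds\le C\Delta a_n^2 .$$
Hence $|D^n|_2=o(\sd)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:regular}]
By linear growth on $Y$, the Picard iterates of \eqref{SPDE} are bounded in $L^q(\Omega;Y)$, uniformly in time. They converge in $L^q(\Omega;H)$, so $X$ obeys the same bound by lower semicontinuity of the norm. Inequality \eqref{fact} in $Y$ then shows that $X$ is continuous in $Y$, with all moments of $\sup_t\|X_t\|_Y$ finite. Note also that
\begin{equation}\label{comm}
\|c_r(y)\|\le L\|(S(r)-I)y\|+\|(S(r)-I)\Phi(y)\| .
\end{equation}

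(i) The three terms of \eqref{defect} are $O(\Delta^\alpha)$ in $|\cdot|_p^*$. For the first this follows from Assumption \ref{A3}, for the second from Lemma \ref{L:triangular} with $\delta_n=\Delta^\alpha$, and for the third from \eqref{fact} and \eqref{comm}. Since $\|X_s-\check X_s\|_p\le C\sd$, we also have $|P^n|_p^*\le C\sd$. Apply Lemma \ref{L:max} and Gronwall's lemma to \eqref{identity}, as we did for \eqref{rho}. This proves (i) without using derivatives of $\Phi$.

(ii) The operators $r^{-1/2}(S(r)-I)$ are uniformly bounded from $Y$ to $H$. As $r\to0$, they tend to zero on the domain of the generator of $S$ in $Y$, and hence on all of $Y$. In the same way, $\Delta^{-1/2}\max_k\|(S(t_k)-R_n^k)y\|\to0$ for all $y\in Y$. The families $(X_s)$ and $(\Phi(X_s))$ are controlled in $Y$ and $Y\times\HS(U,Y)$. By Lemma \ref{L:control}(a) and the second part of Lemma \ref{L:triangular}, the three bounds in (i) improve to $o(\sd)$.
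\end{proof}

\begin{proof}[Proof of the claims in Section \ref{sec:example}]
The noise in \eqref{Schr} is commutative, so $\kappa=0$. The group $S$ is unitary and commutes with $F$. Write $\varphi_m(y):=e^{\mathrm imy}$. Then
$$S(-r)\big(e^{\pm\mathrm iy}S(r)\varphi_m\big)=e^{\mathrm i(1\pm2m)r}\varphi_{m\pm1}.$$
By the parallelogram law, for $x=\sum_m\hat x_m\varphi_m$,
$$\|c_r(x)\|^2=\frac12\sum_\pm\sum_m|\hat x_m|^2\,\big|e^{\mathrm i(1\pm2m)r}-1\big|^2 .$$
The same formula gives $\|\gamma_r(x)-\bar\gamma(x)\|^2$ if the subtracted $1$ is replaced by the mean of the exponential over $[0,\Delta]$. With $z=(1\pm2m)\Delta$, the means of the two squared moduli over $r\in[0,\Delta]$ are
$$2\Big(1-\frac{\sin z}z\Big)\qquad\text{and}\qquad1-\Big(\frac{\sin(z/2)}{z/2}\Big)^2 .$$
Both are comparable to $w(m):=\min\{1,\Delta^2(1+m^2)\}$.

By It\^o's formula, the second moments $p_m(t)$ of the Fourier coefficients of $X_t$ satisfy
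$$\dot p_m=\tfrac12(p_{m-1}+p_{m+1})-p_m .$$
So $p(t)$ is the convolution of $p(0)$ with the law of a simple random walk with jump rate one. The walk does not move with probability $e^{-t}$, it has variance $t$, and $w(m+j)\le2(1+j^2)w(m)$. Hence $\sum_mp_m(t)w(m)\asymp\vartheta_n^2$, uniformly in $t\le T$. For the exponential Euler scheme it follows that
$$\omega_n\asymp|D^n|_2\asymp\vartheta_n .$$
If $|x_m|\asymp(1+|m|)^{-s-1/2}$ with $0<s<1/2$, then $\vartheta_n\asymp\Delta^s$. Claim (a) now follows from Theorems \ref{T:minimal} and \ref{T:expansion}.

If $X_0\in H^{1/2}(\mathbb T)$, then $\vartheta_n^2/\Delta\to0$ by dominated convergence, since $w(m)\le\Delta\sqrt{1+m^2}$. So Corollary \ref{C:law}(i) applies. It\^o's formula for $\|S(-t)V_t\|^2$ gives
$$\frac d{dt}\,\E\|V_t\|^2=\frac12\sum_{i,l}\E\|\cG_{il}(X_t)\|^2=\frac12\,\E\|X_t\|^2=\frac12\|X_0\|^2,$$
which proves (b).
\end{proof}

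\end{document}
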